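\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Gluing equations for simple Lie algebras]{The integral symplectic
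properties of the gluing equations for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Zickert computed the homology of the chain complex of the
$\PGL(n,\C)$-gluing equations, up to the position of one lattice, for which
they proposed a formula. We define the complex for every simple complex Lie
algebra and every ideal triangulation of a compact oriented $3$-manifold, and
we determine its homology and its symplectic form over the integers. For
$\fsl_n$ this proves the proposed formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal triangulation of a $3$-manifold $M$ gives rise to Thurston's gluing
equations, whose solutions describe representations of $\pi_1(M)$ in
$\PGL(2,\C)$. Neumann and Zagier~\cite{NZ} found that the exponent vectors of
these equations are orthogonal for a symplectic form. Neumann~\cite{Ne} then
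placed them in a chain complex with five terms and computed its integral
homology. This computation underlies the formulas for the Chern--Simons
invariant and for quantum invariants such as those of~\cite{DG}.

Gluing equations for $\PGL(n,\C)$ were introduced in~\cite{GGZ}; see
also~\cite{BFG,DGG}. Garoufalidis and Zickert~\cite{GZ} extended Neumann's
complex to these equations. They found the isomorphism types of its homology
groups, and they identified the symplectic form after inverting $n$. Two
questions remained. The free part of the middle homology is a finite index
subgroup $K$ of $H_1(\partial M;\Z^{n-1})$, and they could only conjecture
which one. They also anticipated a version of the theorem for all simple Lie
algebras.

This paper answers both questions. The answers come from one statement at the
level of chains: the three middle terms of the complex are equivalent to the
kernel of a map from the cellular chains of $\partial M$, with coefficients in
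the weight lattice, to the cellular chains of $M$, with coefficients in the
weight lattice modulo the root lattice. The proof is the same in all types.
Outside type $A$ we use a theorem of Goncharov and Shen~\cite{GS} to know that
the equations exist. For $\fsl_n$ the argument is self-contained.

\section{Preliminaries and statement of results}

\subsection{Triangulations}

Let $M$ be a compact, connected, oriented $3$-manifold, and let $\widehat M$ be
$M$ with each boundary component coned off. Let $\T$ be a topologically ideal
triangulation, that is, a decomposition of $\widehat M$ into simplices with
faces glued in pairs, such that the cone points are vertices. We remove from
$M$ an open ball around every other vertex. This changes none of the groups in
Theorem~\ref{thm:main}, and it makes the $0$-cells of $\T$ correspond to the
components of $\partial M$. We give $\partial M$ the boundary orientation and
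write $\iota$ for its intersection form.

Each cell is treated as an abstract simplex with distinct vertices, and
incidences are counted with multiplicity. Simplices $\Delta=(0,1,2,3)$ are
oriented by $M$. For an oriented edge $E$ and an oriented face $F$, the
notations $E\subset\partial F$ and $F\subset\partial\Delta$ include agreement of
orientations, and a bar reverses the orientation. Thus $\partial\Delta$ consists
of $(1,2,3)$, $(0,1,3)$, $(0,2,1)$ and $(0,3,2)$. Each oriented face $F$ lies in
the boundary of exactly one simplex, denoted $\Delta_F$.

\subsection{Roots and weights}

Let $\fg$ be a simple complex Lie algebra of rank $r$, with simple roots $a_i$,
fundamental weights $\vp_i$, root lattice $Q$ and weight lattice $P$. Put
\[
\Gamma=P/Q .
\]
Normalize the invariant inner product so that short roots have $(a,a)=2$. Put
$d_i=(a_i,a_i)/2$ and $C_{ij}=(a_i,a_j)/d_i$, so that $a_j=\sum_iC_{ij}\vp_i$
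and $(a_i,\vp_j)=d_i\delta_{ij}$. Let $w_0$ be the longest element of the Weyl
group and let $\lambda^*=-w_0\lambda$. Then $\lambda^*\equiv-\lambda$ modulo $Q$
for $\lambda\in P$. On $H_1(\partial M;P)$ we have the form
\[
\omega(s\otimes\lambda,s'\otimes\lambda')=\iota(s,s')\,(\lambda,\lambda').
\]

\subsection{The chain complex}

In Section~\ref{sec:data} we define a \emph{$\fg$-gluing datum} on $\T$. It
provides a finite set of \emph{points}, a number $t$ of shape parameters $z_m$,
and for each point $p$ the exponents of a gluing equation
\[
\prod_m z_m^{A_{p,m}}\prod_m(z'_m)^{B_{p,m}}=\pm1,\qquad z_m'=\frac1{1-z_m}.
\]
It also provides a chain complex $\J^\fg$, in degrees $5$ down to $1$,
\begin{equation}\label{eq:complex}
0\to C_0(\T)\otimes Q\xrightarrow{\ \alpha\ }C_1^\fg(\T)
\xrightarrow{\ \beta\ }J^\fg(\T)\xrightarrow{\ \beta^*\ }C_1^\fg(\T)
\xrightarrow{\ \alpha^*\ }C_0(\T)\otimes P\to0 .
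\end{equation}
Here $C_1^\fg(\T)$ is free on the points, $J^\fg(\T)\cong\Z^{2t}$ has a
non-degenerate skew form $\Omega$, and $\beta(p)$ is the row of $(A|B)$ indexed
by $p$. For the data that we construct, $\Omega$ is the standard symplectic form
when $\fg$ is simply laced. The complex of~\cite{GZ} comes from an
$\fsl_n$-gluing datum, and for $n=2$ it is Neumann's complex. The known result
is the following.

\begin{theorem}[Neumann~\cite{Ne} for $n=2$; Garoufalidis--Zickert~\cite{GZ}]
\label{thm:GZ}
For the $\PGL(n,\C)$-gluing equations, the groups $H_5,\dots,H_1$ are
\[
0,\qquad \Z/n,\qquad K\oplus H^1(\widehat M;\Z/n),\qquad
H_1(\widehat M;\Z/n),\qquad \Z/n,
\]
where $K\subset H_1(\partial M;\Z^{n-1})$ has index $n^h$ and
$2h=\rank H_1(\partial M)$. Over $\Z[1/n]$ the form $\Omega$ is the tensor
product of $\iota$ and the Cartan matrix.
\end{theorem}

Neumann determined $K$ for $n=2$. The remark following the main theorem
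of~\cite{GZ} proposes a formula for all $n$.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
For every simple complex Lie algebra $\fg$, every triangulation $\T$ carries a
$\fg$-gluing datum. For any such datum the following hold.
\begin{enumerate}[(i)]
\item $H_5(\J^\fg)=0$, $H_4(\J^\fg)=\Gamma$,
$H_2(\J^\fg)=H_1(\widehat M;\Gamma)$ and $H_1(\J^\fg)=\Gamma$.
\item There is an exact sequence
\[
0\to H^1(\widehat M;\Gamma)\to H_3(\J^\fg)\xrightarrow{\ \gamma\ }
H_1(\partial M;P)\to H_1(M;\Gamma)\to H_2(\J^\fg)\to0,
\]
in which $H_1(\partial M;P)\to H_1(M;\Gamma)$ is induced by
$\partial M\subset M$ and $P\to\Gamma$. Hence
\[
H_3(\J^\fg)\cong K\oplus H^1(\widehat M;\Gamma),\qquad
K=\Ker\big(H_1(\partial M;P)\to H_1(M;\Gamma)\big).
\]
\item $\Omega(\xi,\eta)=\omega(\gamma\xi,\gamma\eta)$ for all
$\xi,\eta\in H_3(\J^\fg)$.
\item The cusp equations define a map
$\delta\colon H_1(\partial M;Q)\to H_3(\J^\fg)$, and $\gamma\circ\delta$ is
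induced by the inclusion $Q\subset P$.
\end{enumerate}
\end{theorem}

The chain level statement is Theorem~\ref{thm:model}. For $G_2$, $F_4$ and $E_8$
we have $\Gamma=0$, so the complex is exact except in the middle, where its
homology is $H_1(\partial M;P)$. For $\fsl_n$ we obtain the formula proposed
in~\cite{GZ}.

\begin{corollary}\label{cor:K}
The subgroup $K$ of Theorem~\ref{thm:GZ} is the kernel of the map
$H_1(\partial M;\Z^{n-1})\to H_1(M;\Z/n)$ induced by $e_k\mapsto k$.
\end{corollary}

\begin{corollary}\label{cor:rank}
The rows of $(A|B)$ are $\Omega$-orthogonal to each other and to the rows of the
cusp equations. The cusp rows of $s\otimes a_i$ and $s'\otimes a_j$ have product
$\iota(s,s')(a_i,a_j)$. If $\partial M$ has $c$ components, the rank of $(A|B)$
is the number of points minus $rc$.
\end{corollary}

Knowing $K$ also tells us when the equations have a symplectic completion over
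$\Z$.

\begin{corollary}\label{cor:completion}
Suppose that $\partial M$ consists of tori. Choose a slope on each, and let $N$
be the resulting Dehn filling. Let $R\subset J^\fg(\T)$ be spanned by the rows
of $(A|B)$ and the cusp rows of the slopes. Then $R$ is isotropic of rank $t$,
and the torsion subgroup of $J^\fg(\T)/R$ has order $|H^1(N;\Gamma)|$. When
$\Omega$ is the standard form, a basis of $R$ is the upper half of a matrix in
$\mathrm{Sp}(2t,\Z)$ if and only if $H^1(N;\Gamma)=0$.
\end{corollary}

The last condition holds, for example, for a link in $S^3$ with its meridians.

\subsection{A comment on related work}

Guilloux~\cite{Gu}, extending~\cite{BFG}, identified the symplectic form for
$\PGL(n,\C)$ over $\C$, independently of~\cite{GZ}. Dimofte and van der
Veen~\cite{DV} gave a topological proof of Neumann's theorem modulo torsion,
using a branched double cover. The use of a pair of adjoint maps $\gamma$ and
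$\delta$ is due to Neumann.

The idea of filling a simplex with a sequence of cluster mutations comes
from~\cite{FG} in type $A$, and was applied to $3$-manifolds and other groups by
Zickert~\cite{Zi} and Gilles~\cite{Gi}. Mizuno~\cite{Mi} attached
Neumann--Zagier matrices to mutation loops and proved their symplectic
orthogonality; our identity~\eqref{eq:telescope} is a version of that fact. The
weight identity in (F2) below appears in the work of Le~\cite{Le} and
Le--Luo~\cite{LL}. We know of no earlier determination of $K$ for $n>2$, and of
no computation of the homology outside type $A$.

\section{Gluing data}\label{sec:data}

\subsection{The definition}

For an edge, face or simplex $\sigma$ let
\[
V_\sigma=\bigoplus_{x\text{ vertex of }\sigma}x\otimes P,\qquad
W_\sigma=\Big\{\sum_xx\otimes\lambda_x\in V_\sigma\ \Big|\
\sum_x\lambda_x\in Q\Big\}.
\]
We extend $(\ ,\ )$ orthogonally to $V_\sigma$.

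Suppose that each such cell $\sigma$ has a finite set of \emph{interior points},
and that each of these points $p$ has a \emph{multiplier} $d_p\in\Z_{>0}$ and a
\emph{weight} $\wt(p)\in W_\sigma$. The \emph{points} of $\sigma$ are the
interior points of $\sigma$ and of its faces and edges. Let $L_\sigma$ be the
free abelian group on the points of $\sigma$, with inner product
$\langle p,q\rangle=d_p\delta_{pq}$, and let $L^\circ_\sigma$ be the span of the
interior points. For $\tau\subset\sigma$ we write $v|_\tau$ for the coordinate
projection of $v\in L_\sigma$ to $L_\tau$, and similarly for $V$.

\begin{definition}\label{def:datum}
A \emph{$\fg$-gluing datum} consists of points as above together with the
following.
\begin{enumerate}
\item[(E)] An edge $E=(x,y)$ has exactly $r$ points $p_1,\dots,p_r$, where $p_i$
has multiplier $d_i$ and weight $x\otimes\vp_i+y\otimes\vp_i^*$. We define a
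linear map $\vartheta_E$ by
\[
\vartheta_E(p_i)=\tfrac12\,(x\otimes a_i-y\otimes a_i^*).
\]
Note that $\vartheta_{\bar E}=-\vartheta_E$.
\item[(F)] Each oriented face $F$ has a skew-adjoint endomorphism $\pi_F$ of
$L_F\otimes\Q$, with $\pi_{\bar F}=-\pi_F$, such that:
\begin{enumerate}
\item[(F1)] $\pi_F(L_F^\circ)\subset L_F$, and
$0\to L_F^\circ\xrightarrow{\pi_F}L_F\xrightarrow{\wt}W_F\to0$ is exact;
\item[(F2)] if $E\subset\partial F$ and $u\in L_E$, then
$\pi_F(u)\in L_F+\frac12L_E$ and $\wt\pi_F(u)=\vartheta_E(u)$.
\end{enumerate}
\item[(S)] Each simplex $\Delta$ has a lattice $J_\Delta$ with a skew form
$\Omega$, which is an orthogonal sum of copies of $\Z^2$ carrying positive
multiples of the standard form. It also has maps
$\beta_\Delta\colon L_\Delta\to J_\Delta$ and
$\beta^*_\Delta\colon J_\Delta\to L_\Delta$ with
$\Omega(\xi,\beta_\Delta v)=\langle\beta_\Delta^*\xi,v\rangle$, such that:
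\begin{enumerate}
\item[(S1)] $\beta^*_\Delta\beta_\Delta(v)
=\sum_{F\subset\partial\Delta}\pi_F(v|_F)$ for all $v\in L_\Delta$;
\item[(S2)] $0\to L^\circ_\Delta\xrightarrow{\beta_\Delta}J_\Delta
\xrightarrow{\beta_\Delta^*}L_\Delta\xrightarrow{\wt}W_\Delta\to0$ is exact.
\end{enumerate}
\end{enumerate}
\end{definition}

Each condition concerns a single closed cell. None involves the topology of $M$.

\subsection{Edges}

For $E=(x,y)$, call a pair $(u,g)\in(L_E\otimes\Q)^2$ \emph{admissible} if
$\vartheta_E(u)+\wt(g)\in W_E$.

\begin{lemma}\label{lem:edge}
\begin{enumerate}[(a)]
\item The map $(u,g)\mapsto\vartheta_E(u)+\wt(g)$ is an isomorphism from the
group of admissible pairs onto $W_E$.
\item If $(u,g)$ is admissible, then $u\in L_E$. For each $u\in L_E$, the $g$
for which $(u,g)$ is admissible form a coset of $L_E$.
\item If $(u,g)$ is admissible, $E\subset\partial F$, and (F2) holds, then
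$\pi_F(u)+g\in L_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $u$ in $Q\otimes\Q$ through $p_i\mapsto a_i$, and view $g$ in $P\otimes\Q$
through $p_i\mapsto\vp_i$. Then
$\vartheta_E(u)+\wt(g)=x\otimes\lambda+y\otimes\mu$ with $\lambda=g+u/2$ and
$\mu^*=g-u/2$. This is a rational isomorphism, and $u=\lambda-\mu^*$. For
$\lambda,\mu\in P$ we have $\lambda-\mu^*\equiv\lambda+\mu$ modulo $Q$. So the
pair is admissible exactly when $u\in Q$ and $g+u/2\in P$, which gives (a) and
(b).

For (c), use (F2) to write $\pi_F(u)+g=v+g'$ with $v\in L_F$ and
$g'\in L_E\otimes\Q$. The left side has integral weight, hence so does $g'$.
Looking at the vertex $x$ we get $g'\in L_E$.
\end{proof}

\subsection{Two criteria for exactness}

\begin{lemma}\label{lem:face}
Let $F=(x,y,z)$. Suppose that $L_F$ has a basis consisting of the points of
$(x,y)$, the points of $(y,z)$, and $r$ non-empty sequences, where the terms of
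the $i$th sequence have weight $x\otimes a_i$. Suppose that $\pi_F$ maps the
interior points bijectively onto the differences of consecutive terms. Then (F1)
holds.
\end{lemma}

\begin{proof}
The differences are linearly independent. The quotient by them is free on $3r$
elements, with weights $x\otimes a_i$, $x\otimes\vp_i+y\otimes\vp_i^*$ and
$y\otimes\vp_i+z\otimes\vp_i^*$. These weights form a basis of $W_F$: the last
two families clear the components at $z$ and $y$ in a unique way, and what
remains lies in $x\otimes Q$.
\end{proof}

Call $F_1=(1,2,3)$ and $F_2=(0,1,3)$ the \emph{front} faces of $\Delta$, and the
other two the \emph{back} faces. Let $L'=L_{F_1}+L_{F_2}\subset L_\Delta$.

\begin{lemma}\label{lem:simplex}
Assume (F1), (F2), (S1) and $\wt\circ\beta_\Delta^*=0$. Suppose that
$J_\Delta=J_1\oplus\dots\oplus J_k$, where $J_m$ has a basis $\xi_m,\eta_m$.
Suppose that the points not on a back face can be listed as $q_1,\dots,q_k$, and
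the points not on a front face as $q_1',\dots,q_k'$, so that
\[
\beta_\Delta(q_m)\in\xi_m+\sum_{j<m}J_j,\qquad
\beta^*_\Delta(\eta_m)\in-q'_m+L'+\sum_{j<m}\Z q'_j .
\]
Then (S2) holds.
\end{lemma}

\begin{proof}
Let $D\subset\partial F_1$ be the common edge of the front faces, and put
$U=L^\circ_{F_1}\oplus L^\circ_{F_2}\oplus L_D$. The $q_m$ form a basis of
$L_\Delta^\circ\oplus U$. Let $J'$ be the span of the $\eta_m$. The two
triangularity assumptions show that
\[
J_\Delta=\beta_\Delta(L_\Delta^\circ)\oplus\beta_\Delta(U)\oplus J',\qquad
L_\Delta=L'\oplus\beta^*_\Delta(J'),
\]
that $\beta_\Delta$ is injective on $L^\circ_\Delta\oplus U$, and that
$\beta^*_\Delta$ is injective on $J'$. By (S1), $\beta^*_\Delta\beta_\Delta$
vanishes on $L^\circ_\Delta$ and equals $\pi'=\pi_{F_1}+\pi_{F_2}$ on $U$. It
therefore suffices to show that the complex
\[
0\to U\xrightarrow{\ \pi'\ }L'\xrightarrow{\ \wt\ }W_\Delta\to0
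\]
is exact.

Exactness on the right follows from (F1) and $W_\Delta=W_{F_1}+W_{F_2}$. Next
let $v_1+v_2$ have weight zero, with $v_j\in L_{F_j}$. Then
$\wt(v_1)=-\wt(v_2)$ lies in $W_{F_1}\cap W_{F_2}=W_D$, so it equals
$\vartheta_D(u)+\wt(g)$ for an admissible pair $(u,g)$. By (F2) and
Lemma~\ref{lem:edge}(c), the elements $v_1-\pi_{F_1}(u)-g$ and
$v_2-\pi_{F_2}(u)+g$ are integral and have weight zero. By (F1) they lie in
$\pi_{F_1}(L_{F_1}^\circ)$ and $\pi_{F_2}(L_{F_2}^\circ)$, so
$v_1+v_2\in\pi'(U)$. Finally, $\pi'$ is injective because
$\rank L'-\rank U=4r=\rank W_\Delta$.
\end{proof}

\section{Construction of gluing data}\label{sec:existence}

\subsection{The $\PGL(n,\C)$-gluing equations}

We recall the ingredients of the complex of~\cite{GZ}. The points of $\Delta$
are the $t\in\Z_{\geq0}^4$ with coordinate sum $n$, other than the four vertices.
They have multiplier $1$, and $t_i$ contributes $\vp_{t_i}$ to the weight at the
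vertex $i$, where $\vp_0=\vp_n=0$. Put $\ve_{ij}=e_i+e_j$. For each
$s\in\Z^4_{\geq0}$ with coordinate sum $n-2$, the lattice $J_\Delta$ has a
summand generated by the symbols $(s,\ve_{ij})$. Opposite edges give equal
symbols, the three resulting symbols add up to zero, and
$\Omega((s,\ve_{01}),(s,\ve_{12}))=1$. The maps are equivariant under even
permutations and satisfy
\begin{gather*}
\beta_\Delta(t)=\sum_{s+\ve=t}(s,\ve),\\
\beta^*_\Delta(s,\ve_{01})
=[s+\ve_{03}]+[s+\ve_{12}]-[s+\ve_{02}]-[s+\ve_{13}].
\end{gather*}
They are adjoint. For a point $t$ of an oriented face $F$ put
\[
\pi_F(t)=\sum_{(a,b)\subset\partial F}\big([t-e_a+e_b]-[t+e_a-e_b]\big).
\]
Here terms that are not points are omitted, and a term lying on a common edge
with $t$ is multiplied by $\frac12$. This is the quiver of~\cite{FG}, and
$\pi_F$ is skew-adjoint.

\begin{proposition}\label{prop:typeA}
This is an $\fsl_n$-gluing datum.
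\end{proposition}

\begin{proof}
Use coordinates $(i,j,k)$ on $F=(x,y,z)$. Vertices have weight zero, so omitting
them does not affect weights. We have
\[
\pi_F(i,j,0)=[i,j-1,1]-[i-1,j,1]+\tfrac12[i-1,j+1,0]-\tfrac12[i+1,j-1,0].
\]
This has weight $\frac12(x\otimes a_i-y\otimes a_j)$, which proves (F2). For
$i,k\geq1$ and $j=n-i-k\geq0$ put
\[
m_{i,k}=[i,j,k]+[i,j+1,k-1]-[i+1,j,k-1]-[i-1,j+1,k].
\]
Then $\wt(m_{i,k})=x\otimes a_i$, and $\pi_F(i,j,k)=m_{i,k+1}-m_{i,k}$ if
$j\geq1$. Ordering by $k$ and then by $i$, we see that the $m_{i,k}$ and the
points of $(x,y)$ and $(y,z)$ form a basis. So Lemma~\ref{lem:face} gives (F1).

Only points $t'=t-e_a+e_b$ can occur in $\beta_\Delta^*\beta_\Delta(t)$. Let
$(a,b,c)$ and $(b,a,d)$ be the two faces of $\partial\Delta$ along the edge $ab$.
The symbol $(t-\ve_{ac},\ve_{ac})$ is present if $t_c>0$ and contributes $+t'$.
The symbol $(t-\ve_{ad},\ve_{ad})$ is present if $t_d>0$ and contributes $-t'$.
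So the coefficient of $t'$ is $1$ if $t_d=0<t_c$, it is $-1$ if $t_c=0<t_d$, and
it is zero otherwise. This is also its coefficient in $\sum_F\pi_F(t|_F)$, which
proves (S1).

The sum $[s+\ve_{ij}]+[s+\ve_{kl}]$ has the same weight for all three pairs of
opposite edges, so $\wt\circ\beta_\Delta^*=0$. Finally, list the $s$ so that
$s_0+s_2$ is non-decreasing, and put
\[
q_s=s+\ve_{13},\qquad q'_s=s+\ve_{02},\qquad \xi_s=(s,\ve_{13}),\qquad
\eta_s=(s,\ve_{01}).
\]
The $q_s$ are the points with $t_1t_3>0$, and the $q_s'$ are those with
$t_0t_2>0$. Every other term $(s',\ve)$ of $\beta_\Delta(q_s)$ has
$s_0'+s_2'<s_0+s_2$, and so does every other $q'_{s'}$ that occurs in
$\beta_\Delta^*(\eta_s)$. Now Lemma~\ref{lem:simplex} gives (S2).
\end{proof}

\subsection{Faces in general}\label{sub:seeds}

Let $\fg$ be arbitrary. We describe the seed that Goncharov and Shen attach to
an oriented face $F=(x,y,z)$ with a chosen apex $x$ and a reduced word
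$(i_1,\dots,i_\ell)$ for $w_0$; see~\cite{GS} or \cite[Def.~5.4]{GK}.

Put $w_{(k)}=s_{i_1}\cdots s_{i_k}$ and $\theta_k=w_{(k-1)}a_{i_k}$. The
$\theta_k$ list the positive roots. Write $h\prec j$ if $a_h$ comes before $a_j$
in this list. For $\mu=\sum\mu_h\vp_h$ put $\mu^\pm=\sum[\pm\mu_h]_+\vp_h$,
where $[b]_+=\max(b,0)$.

The points of $F$ are the points $p_1,\dots,p_r$ of $(y,z)$ together with one
point $[\mu]$ for each weight of the form $\mu=w_{(k)}\vp_i$, $0\leq k\leq\ell$.
The latter has multiplier $d_i$ and
\[
\wt[\mu]=x\otimes\vp_i^*+y\otimes\mu^++z\otimes(\mu^-)^*\in W_F .
\]
The $[\vp_i]$ are the points of $(x,y)$, and the $[w_0\vp_i]$ are the points of
$(z,x)$. For $1\leq k\leq\ell$ and $i=i_k$ put
\[
l_k=[w_{(k-1)}\vp_i],\qquad l'_k=[w_{(k)}\vp_i],\qquad
n_k=\sum_{j\neq i}C_{ji}[w_{(k)}\vp_j].
\]
Put $o_k=p_j$ if $\theta_k=a_j$, and $o_k=0$ if $\theta_k$ is not simple. Then
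$\pi_F=\pi_0+\pi_1+\dots+\pi_\ell$, where
\begin{align*}
\pi_k(l_k)&=l'_k+\tfrac12n_k-o_k,&
\pi_k[w_{(k)}\vp_j]&=\tfrac12C_{ij}(l_k'-l_k)\quad(j\neq i),\\
\pi_k(l'_k)&=-l_k-\tfrac12n_k+o_k,&
\pi_k(o_k)&=l_k-l'_k\quad(o_k\neq0),
\end{align*}
\[
\pi_0(p_j)=\tfrac12\sum_{h\prec j}C_{hj}p_h-\tfrac12\sum_{h\succ j}C_{hj}p_h,
\]
and all other values are zero. Each summand is skew-adjoint, because
$d_iC_{ij}=d_jC_{ji}$ and $\theta_k$ has the same length as $a_{i_k}$.

\begin{lemma}\label{lem:seed}
This seed satisfies (F1) and (F2). The seed of $\bar F=(x,z,y)$ with the
reversed word has the same weighted points, and its endomorphism is $-\pi_F$.
\end{lemma}

\begin{proof}
Put $m_k=l_k+l_k'+n_k-o_k$ and $\Lambda_{k,j}=\frac12\sum_hC_{hj}[w_{(k)}\vp_h]$.
With $i=i_k$ and $j\neq i$, the definitions read
\[
\pi_k(l_k)=m_k-\Lambda_{k-1,i},\qquad \pi_k(l_k')=\Lambda_{k,i}-m_k,\qquad
\pi_k[w_{(k)}\vp_j]=\Lambda_{k,j}-\Lambda_{k-1,j}.
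\]
The sum over $k$ telescopes. If $k_1<\dots<k_e$ are the positions of the letter
$i$, then
\begin{equation}\label{eq:seed}
\pi_F[\vp_i]=m_{k_1}-\Lambda_{0,i},\qquad
\pi_F(l'_{k_j})=m_{k_{j+1}}-m_{k_j}\quad(j<e),\qquad
\pi_F[w_0\vp_i]=\Lambda_{\ell,i}-m_{k_e}.
\end{equation}

We claim that $\wt(m_k)=x\otimes a_i^*$. The component at $x$ is clearly
$a_i^*$. For the other two we use the relation
\[
w_{(k-1)}\vp_i+w_{(k)}\vp_i+\sum_{j\neq i}C_{ji}\,w_{(k)}\vp_j=0 .
\]
The $h$th coordinate of $w_{(k)}\vp_j$ is the coefficient of $a_j^\vee$ in
$w_{(k)}^{-1}a_h^\vee$. So it is $\leq0$ for all $j$ if
$a_h\in\{\theta_1,\dots,\theta_k\}$, and $\geq0$ for all $j$ otherwise. If
$a_h\neq\theta_k$, the $h$th coordinates of the weights in the relation thus
have a common sign, and the relation holds for their positive and negative parts
separately. If $a_h=\theta_k$, these coordinates are $1,-1,0,\dots,0$, and their
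contribution to $\wt(m_k)$ is cancelled by $-o_k$. This proves the claim.

Each $m_k$ is $l_k'$ plus a combination of earlier $l'_j$ and of points of
$(x,y)$ and $(y,z)$. So Lemma~\ref{lem:face} gives (F1). Since
\[
\wt\Lambda_{0,i}=\tfrac12(x\otimes a_i^*+y\otimes a_i),\qquad
\wt\Lambda_{\ell,i}=\tfrac12(x\otimes a_i^*+z\otimes a_i),
\]
the formulas~\eqref{eq:seed} give (F2) for $(x,y)$ and $(z,x)$. For $(y,z)$, let
$\theta_k=a_j$. Then $w_{(k-1)}\vp_{i_k}-w_{(k)}\vp_{i_k}=a_j$, and the same
sign rule gives
\[
\wt(l_k-l'_k)=y\otimes\Big(\vp_j+\sum_{h\succ j}C_{hj}\vp_h\Big)
-z\otimes\Big(\vp_j+\sum_{h\prec j}C_{hj}\vp_h\Big)^* .
\]
Adding $\wt\pi_0(p_j)$ gives $\frac12(y\otimes a_j-z\otimes a_j^*)$, as
required.

Reversing the word replaces $w_{(k)}$ by $w_0w_{(\ell-k)}$ and $\theta_k$ by
$\theta^*_{\ell+1-k}$. Match $[\mu]$ with $[w_0\mu]=[-\mu^*]$, and match the
points of the edge $yz$ by their weights. This preserves weights, exchanges the
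roles of $l_k$ and $l_k'$, and reverses the order $\prec$. So it changes the
sign of each summand of $\pi_F$.
\end{proof}

\subsection{Simplices in general}

Choose an apex, an orientation and a reduced word for each face of $\T$. By
Lemma~\ref{lem:seed}, both orientations of the face then carry seeds of the
above kind. For a simplex $\Delta$, the two triangulations of the quadrilateral
$0123$ carry the amalgamated seeds
\[
\pi^{\rm front}=\pi_{(1,2,3)}+\pi_{(0,1,3)},\qquad
\pi^{\rm back}=\pi_{(0,1,2)}+\pi_{(0,2,3)} .
\]
The points on the sides $01$, $12$, $23$, $30$ are called \emph{frozen}. Write a
seed as $\pi(p)=\sum_qb_{pq}q$. By (F1), (F2) and Lemma~\ref{lem:edge}, both
seeds have the following properties: $b_{pq}$ is an integer unless $p$ and $q$
are both frozen, and $\wt\pi(p)=0$ unless $p$ is frozen.

The \emph{mutation} at a non-frozen point $k$ replaces $k$ by a new point $k'$
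with the same multiplier. Put $u_0=k+k'$ and $u_\pm=\sum_q[\pm b_{kq}]_+q$. The
weight of $k'$ is defined by $\wt(u_0)=\wt(u_+)$. The new seed has
$b'_{pk'}=-b_{pk}$, $b'_{k'q}=-b_{kq}$, and otherwise
\[
b'_{pq}=b_{pq}+[b_{pk}]_+[b_{kq}]_+-[-b_{pk}]_+[-b_{kq}]_+ .
\]

\begin{theorem}[Goncharov--Shen~\cite{GS}]\label{thm:GS}
For any choice of apices and reduced words, some finite sequence of mutations at
non-frozen points carries $\pi^{\rm front}$ to $\pi^{\rm back}$. The
identification of the last seed with $\pi^{\rm back}$ fixes the frozen points
and preserves multipliers and weights.
\end{theorem}

This is the case of a quadrilateral in their theorem that the seeds of all
decorated triangulations of a surface are related by cluster transformations
(quoted in~\cite{Sh} as Theorem~5.11 of~\cite{GS}). In that setting the points
are cluster coordinates on the space of quadruples of decorated flags. The
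weight of a point is the character by which the four maximal tori scale that
coordinate; see also~\cite{LL}. Weights are preserved because the exchange
relations are identities between these functions.

Fix such a sequence for each $\Delta$. By inserting the same mutation twice in a
row if necessary, we arrange that every non-frozen point of $\pi^{\rm front}$ is
mutated. The points of $\Delta$ are those of $\pi^{\rm front}$ and one new point
for each mutation. The interior points are those that are both created and
removed along the way.

Let the $m$th mutation take place at $k$ and change $\pi$ to $\pi'$. Let $J_m$
be generated by $\ve_0,\ve_+,\ve_-$, with
\[
\ve_0+\ve_++\ve_-=0,\qquad
\Omega(\ve_0,\ve_+)=\Omega(\ve_+,\ve_-)=\Omega(\ve_-,\ve_0)=d_k .
\]
Define $\beta_m(k)=\beta_m(k')=\ve_0$. For the other points $p$ of $\pi$ define
\[
\beta_m(p)=[-b_{pk}]_+\,\ve_++[b_{pk}]_+\,\ve_- ,
\]
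and let $\beta_m$ vanish on all remaining points of $\Delta$. Put
$J_\Delta=\bigoplus_mJ_m$ and $\beta_\Delta=\sum_m\beta_m$, and define on $J_m$
\[
\beta^*_\Delta(\ve_0)=u_+-u_-,\qquad \beta^*_\Delta(\ve_+)=u_--u_0,\qquad
\beta^*_\Delta(\ve_-)=u_0-u_+ .
\]

\begin{proposition}\label{prop:general}
This is a $\fg$-gluing datum.
\end{proposition}

\begin{proof}
Adjointness follows from $b_{kp}d_p=-b_{pk}d_k$. Extend $\pi$ and $\pi'$ by zero
to all points of $\Delta$. We claim that
\begin{equation}\label{eq:telescope}
\beta_\Delta^*\beta_m=\pi-\pi' .
\end{equation}
On $k$ and on $k'$ both sides give $u_+-u_-$. On any other point $p$ of $\pi$,
the mutation rule gives
\[
\pi(p)-\pi'(p)=b_{pk}u_0-[b_{pk}]_+u_++[-b_{pk}]_+u_-=\beta^*_\Delta\beta_m(p).
\]
Summing over $m$ gives
$\beta_\Delta^*\beta_\Delta=\pi^{\rm front}-\pi^{\rm back}$, which is (S1).

If $\wt\circ\pi$ vanishes on the non-frozen points, then $u_0$, $u_+$ and $u_-$
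have equal weights. So $\wt\circ\beta^*_\Delta$ vanishes on $J_m$, and
by~\eqref{eq:telescope} $\wt\circ\pi'$ also vanishes on the non-frozen points.
By induction, $\wt\circ\beta_\Delta^*=0$. Now Lemma~\ref{lem:simplex} applies
with $q_m=k$, $q'_m=k'$, $\xi_m=\ve_0$ and $\eta_m=\ve_+$, and gives (S2).
\end{proof}

\begin{remark}
Assign $z_m$, $1/(1-z_m)$ and $1-1/z_m$ to $\ve_0$, $\ve_+$ and $\ve_-$, where
$-z_m$ is the $X$-coordinate at $k$. For $p\neq k,k'$, the monomial $\beta_m(p)$
is then the ratio of the $X$-coordinates at $p$ before and after the mutation.
So the gluing equations express the matching of $X$-coordinates, as
in~\cite{GGZ}. Our results concern only the exponents. We do not determine the
signs on the right-hand sides outside type $A$.
\end{remark}

\section{Definition of the chain complex}

From now on we fix any $\fg$-gluing datum. Let
\[
C_1^\fg(\T)=\bigoplus_\sigma L_\sigma^\circ,\qquad
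J^\fg(\T)=\bigoplus_\Delta J_\Delta ,
\]
where $\sigma$ runs over the unoriented edges, faces and simplices of $\T$.

\subsection{The maps $\beta$ and $\beta^*$}

An element $v\in C_1^\fg(\T)$ is a function on the points of $\T$, so it pulls
back to $v|_\sigma\in L_\sigma$. Let
$\kappa\colon\bigoplus_\Delta L_\Delta\to C_1^\fg(\T)$ send each point to its
image in $\T$. Define
\[
\beta(v)=\big(\beta_\Delta(v|_\Delta)\big)_\Delta,\qquad
\beta^*(\xi)=\kappa\big((\beta_\Delta^*\xi_\Delta)_\Delta\big).
\]
These maps are adjoint. By (S1) and $\pi_{\bar F}=-\pi_F$ we have
$\beta^*\circ\beta=0$. Hence $\Ker\beta^*$ is orthogonal to $\Img\beta$, and
$\Omega$ descends to the homology.

\subsection{The maps $\alpha$ and $\alpha^*$}

Let $\alpha^*(p)$ be the image of $\wt(p)$ in $C_0(\T)\otimes P$. By (S2),
$\alpha^*\circ\beta^*=0$. For $c=\sum_xx\otimes c_x\in V_\sigma\otimes\Q$ put
\[
\alpha_\sigma(c)=\sum_{p\text{ point of }\sigma}d_p^{-1}\,(c,\wt p)\,p .
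\]
Then $\langle\alpha_\sigma(c),v\rangle=(c,\wt v)$ and
$\alpha_\sigma(c)|_\tau=\alpha_\tau(c|_\tau)$. For an oriented edge $E=(x,y)$ of
$\sigma$ put
\[
g_E(c)=\tfrac12\sum_id_i^{-1}(c_x-c_y^*,a_i)\,p_i .
\]
Note that $g_{\bar E}=-g_E$.

\begin{lemma}\label{lem:alpha}
\begin{enumerate}[(a)]
\item $\vartheta_E\alpha_E(c)+\wt g_E(c)=x\otimes c_x-y\otimes c_y$.
\item $\pi_F\alpha_F(c)=-\sum_{E\subset\partial F}g_E(c)$, and
$\beta_\Delta\alpha_\Delta(c)=0$.
\item If all $c_x$ lie in $Q$, then $\alpha_\sigma(c)\in L_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates from the proof of Lemma~\ref{lem:edge}, $\alpha_E(c)$ is
$c_x+c_y^*$ and $g_E(c)$ is $\frac12(c_x-c_y^*)$. This gives (a), and also (c)
for edges.

By skew-adjointness, $\langle\pi_F\alpha_F(c),p\rangle=-(c,\wt\pi_F(p))$. This
is zero for an interior point $p$. By (F2) it is $-\langle g_E(c),p\rangle$ for
a point $p$ of $E$. Similarly
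$\Omega(\xi,\beta_\Delta\alpha_\Delta(c))=(c,\wt\beta^*_\Delta\xi)=0$ for all
$\xi$. This proves (b).

Let $u$ be the interior part of $\alpha_F(c)$, where all $c_x\in Q$. By (b),
\[
\pi_F(u)=-\sum_{E\subset\partial F}\big(\pi_F\alpha_E(c|_E)+g_E(c)\big),
\]
which is integral by (a) and Lemma~\ref{lem:edge}(c). By (F1), $\pi_F$ embeds
$L^\circ_F$ in $L_F$ with torsion-free cokernel, so $u$ is integral. The
boundary part of $\alpha_\Delta(c)$ is therefore integral. By (b), $\beta_\Delta$
takes the interior part into $J_\Delta$, and (S2) shows in the same way that the
interior part is integral.
\end{proof}

An element $c\in C_0(\T)\otimes Q$ pulls back to each $V_\sigma$. Define
$\alpha(c)$ by $\alpha(c)|_\sigma=\alpha_\sigma(c|_\sigma)$. By the lemma it is
integral and $\beta\circ\alpha=0$. This completes the definition of the
complex~\eqref{eq:complex}. For the datum of Proposition~\ref{prop:typeA} it is
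the complex of~\cite{GZ}, where the basis vector $e_k$ of $\Z^{n-1}$ stands for
$a_k$ in degree $5$ and for $\vp_k$ in degree $1$.

\section{A cellular model}

\subsection{Chains on the dual spine}

Let $Y$ be one of the systems $L$, $V$, $W$, or the constant system $\Gamma$.
Define a complex $C_*(Y)$ in degrees $2,1,0$ as follows. A $2$-chain is a family
$g_E\in Y_E$ indexed by the oriented edges, with $g_{\bar E}=-g_E$. A $1$-chain
is a family $f_F\in Y_F$ with $f_{\bar F}=-f_F$. A $0$-chain is a family of
elements of the $Y_\Delta$. The differential is
\[
(\partial g)_F=\sum_{E\subset\partial F}g_E,\qquad
(\partial f)_\Delta=\sum_{F\subset\partial\Delta}f_F .
\]

The complex $C_*(\Gamma)$ is the cellular complex of the spine dual to $\T$,
where the edge dual to $F$ points into $\Delta_F$. So it computes
$H_*(M;\Gamma)$.

The links of the vertices triangulate $\partial M$, with one cell for each pair
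consisting of an edge, face or simplex $\sigma$ and a vertex of $\sigma$. The
complex $C_*(V)$ is the cellular complex of the dual decomposition of
$\partial M$, with coefficients in $P$. The retraction of $M$ onto the spine
maps each cell of this decomposition onto the corresponding cell of the spine.
So we have an exact sequence
\begin{equation}\label{eq:ses}
0\to C_*(W)\to C_*(V)\to C_*(\Gamma)\to0,
\end{equation}
whose surjection induces the natural map
$H_*(\partial M;P)\to H_*(M;\Gamma)$.

Finally, $C_*(L)$ is a direct sum over the points $p$ of $\T$. The summand of
$p$ is the cellular complex of a point, an interval or a polygon, according as
$p$ is interior to a simplex, a face or an edge. Hence
\begin{equation}\label{eq:resolution}
0\to C_2(L)\to C_1(L)\to C_0(L)\xrightarrow{\ \kappa\ }C_1^\fg(\T)\to0
\end{equation}
is exact.

\subsection{The comparison theorem}

Let $\J'$ be the complex $C_1^\fg(\T)\to J^\fg(\T)\to C_1^\fg(\T)$, placed in
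degrees $2,1,0$.

\begin{theorem}\label{thm:model}
The complexes $\J'$ and $C_*(W)$ are chain homotopy equivalent.
\end{theorem}

\begin{proof}
We construct a complex $\cE$ that maps onto both with acyclic kernels. This
suffices, since both are bounded complexes of free abelian groups.

Let $\cE_0=C_0(L)$ and $\cE_1=J^\fg(\T)\oplus C_1(L)$. Let $\cE_2$ consist of the
pairs $(v,g)\in C_1^\fg(\T)\oplus(C_2(L)\otimes\Q)$ such that $(v|_E,g_E)$ is
admissible for every $E$. Define
\[
d(v,g)=\Big(\beta(v),\ \big(\pi_F(v|_F)+(\partial g)_F\big)_F\Big),\qquad
d(\xi,f)=\partial f-(\beta_\Delta^*\xi_\Delta)_\Delta .
\]
The first expression is integral by (F1) and Lemma~\ref{lem:edge}(c). By (S1) we
have $d^2=0$.

Map $\cE$ to $\J'$ by $(v,g)\mapsto v$, $(\xi,f)\mapsto\xi$, and $-\kappa$ in
degree $0$. This is a chain map. By Lemma~\ref{lem:edge}(b) it is surjective,
with kernel $C_2(L)\to C_1(L)\to\Ker\kappa$. The kernel is acyclic
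by~\eqref{eq:resolution}.

Map $\cE$ to $C_*(W)$ by
\begin{equation}\label{eq:toW}
(v,g)\mapsto\big(\vartheta_E(v|_E)+\wt g_E\big)_E,\qquad (\xi,f)\mapsto\wt f,
\end{equation}
and by $\wt$ in degree $0$. This is a chain map by (F1), (F2) and (S2). It is
surjective in degrees $2$, $1$ and $0$ by Lemma~\ref{lem:edge}, (F1) and (S2),
respectively. Write $N_\sigma=\Ker(\wt\colon L_\sigma\to W_\sigma)$. By
Lemma~\ref{lem:edge}(a) the kernel is
\[
\bigoplus_\Delta L_\Delta^\circ\oplus\bigoplus_FL_F^\circ\ \longrightarrow\
\bigoplus_\Delta J_\Delta\oplus\bigoplus_FN_F\ \longrightarrow\
\bigoplus_\Delta N_\Delta ,
\]
where one orientation is chosen for each face. The terms indexed by simplices
form a subcomplex, which is acyclic by (S2). The quotient is the sum of the maps
$\pi_F\colon L_F^\circ\to N_F$, which are isomorphisms by (F1). So the kernel is
acyclic.
\end{proof}

\begin{remark}
The proof applies without change to the lifted triangulation of the universal
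cover of $M$, using finite chains, and all maps commute with deck
transformations. So Theorem~\ref{thm:model} holds over $\Z[\pi_1M]$, and hence
with coefficients in any local system.
\end{remark}

\section{The outer homology groups}\label{sec:outer}

By Theorem~\ref{thm:model}, the long exact sequence of~\eqref{eq:ses} becomes
\begin{equation}\label{eq:les}
\begin{aligned}
0&\to\Ker\beta\to H_2(\partial M;P)\to H_2(M;\Gamma)\\
&\to H_3(\J^\fg)\xrightarrow{\ \gamma\ }H_1(\partial M;P)\to H_1(M;\Gamma)\\
&\to\Coker\beta^*\to H_0(\partial M;P)\to H_0(M;\Gamma)\to0 .
\end{aligned}
\end{equation}
We take this as the definition of $\gamma$.

\begin{proposition}\label{prop:outer}
Part (i) of Theorem~\ref{thm:main} holds, and $H_2(\J^\fg)$ is the cokernel of
$H_1(\partial M;P)\to H_1(M;\Gamma)$.
\end{proposition}

\begin{proof}
The map $\Coker\beta^*\to H_0(\partial M;P)=C_0(\T)\otimes P$ is $-\alpha^*$.
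Hence $H_1(\J^\fg)=H_0(M;\Gamma)=\Gamma$, and $H_2(\J^\fg)$ is the stated
cokernel. The map $H_*(\partial M;P)\to H_*(\partial M;\Gamma)$ is onto, because
$H_*(\partial M)$ is free. So this cokernel is
$H_1(M;\Gamma)/\Img H_1(\partial M;\Gamma)=H_1(\widehat M;\Gamma)$.

Let $c\in C_0(\T)\otimes Q$. By Lemma~\ref{lem:alpha}, the pair
$\big(\alpha(c),(g_E(c))_E\big)$ is a cycle of $\cE$ lying over $\alpha(c)$. Its
image under~\eqref{eq:toW} has the value $x\otimes c_x-y\otimes c_y$ on
$E=(x,y)$. On the boundary component $x$, this is a fundamental class with
coefficient $c_x$. So $\alpha$ is injective, and its image corresponds to
$H_2(\partial M;Q)\subset H_2(\partial M;P)$. Thus $H_5(\J^\fg)=0$, and
\[
H_4(\J^\fg)=\Ker\big(H_2(\partial M;\Gamma)\to H_2(M;\Gamma)\big)
=H_3(M,\partial M;\Gamma)=\Gamma .\qedhere
\]
\end{proof}

\section{The middle homology group}

\subsection{The map $\gamma$}

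The proof of Theorem~\ref{thm:model} gives a formula for $\gamma$. For
$\xi\in\Ker\beta^*$, choose $f\in C_1(L)$ such that
\begin{equation}\label{eq:gamma}
\beta^*_\Delta\xi_\Delta=\sum_{F\subset\partial\Delta}f_F\quad
\text{for all }\Delta .
\end{equation}
Then $\xi$ corresponds to the class of $\wt f$ in $H_1(C_*(W))$, and $\gamma(\xi)$
is the class of $\wt f$ in $H_1(C_*(V))$.

\begin{proposition}\label{prop:middle}
Part (ii) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
By~\eqref{eq:les}, $\Ker\gamma$ is the cokernel of
$H_2(\partial M;\Gamma)\to H_2(M;\Gamma)$, which is the image of $H_2(M;\Gamma)$
in $H_2(M,\partial M;\Gamma)$. By Poincar\'e--Lefschetz duality this is the
kernel of $H^1(M;\Gamma)\to H^1(\partial M;\Gamma)$, that is,
$H^1(\widehat M;\Gamma)$. The rest of the sequence comes from~\eqref{eq:les} and
Proposition~\ref{prop:outer}. The direct sum decomposition exists because $K$ is
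free.
\end{proof}

\subsection{The map $\delta$}

For distinct vertices $x,y$ of $\Delta$, let $e^{xy}_\Delta$ be the arc in the
boundary triangle at $x$ that cuts off the corner on the edge $xy$. It joins the
midpoints of two sides, and we direct it from the face of $\partial\Delta$
containing $(x,y)$ to the face containing $(y,x)$. Every class in
$H_1(\partial M;Q)$ is represented by a cycle
$\nu=\sum e^{xy}_\Delta\otimes\nu^{xy}_\Delta$.

Let $F=(x,y,z)$, $\Delta=\Delta_F$ and $\Delta'=\Delta_{\bar F}$. The face $F$
contributes to the triangulation of $\partial M$ a side near $x$. The cycle
condition at the midpoint of this side says that
\[
\nu^{xy}_\Delta-\nu^{xy}_{\Delta'}=\nu^{xz}_\Delta-\nu^{xz}_{\Delta'} .
\]
Call the common value $\mu_{F,x}$, and put $\mu_F=\sum_xx\otimes\mu_{F,x}$. We
can move $\nu$ inside each triangle in two ways.
\begin{enumerate}[(1)]
\item Pushing each arc through the center gives a homologous cycle in $C_1(V)$.
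Its value on $F$ has the component $\nu_\Delta^{xy}-\nu_\Delta^{xz}$ at $x$.
\item Pushing each arc into its corner gives a homologous cycle in the
triangulation of $\partial M$. Its coefficient on the side of $F$ near $x$,
directed from the edge $xz$ to the edge $xy$, is $\mu_{F,x}$.
\end{enumerate}
The dual edge pointing into $\Delta_F$ meets the directed side in (2) with
intersection number $+1$.

For an edge $E=(x,y)$ of $\Delta$ put
$\nu_{\Delta,E}=x\otimes\nu_\Delta^{xy}+y\otimes\nu_\Delta^{yx}$. Choose
$v_\Delta\in L_\Delta$ such that, for all edges and faces,
\begin{equation}\label{eq:v}
v_\Delta|_E=\alpha_E(\nu_{\Delta,E}),\qquad
v_{\Delta_F}|_F-v_{\Delta_{\bar F}}|_F=\alpha_F(\mu_F).
\end{equation}
This is possible by Lemma~\ref{lem:alpha}(c). Indeed, on the edges of $F$ the
second condition follows from the first, and on the interior points of $F$ it
can be met by choosing $v_{\Delta_F}$. Define
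\[
\delta(\nu)=(\beta_\Delta v_\Delta)_\Delta\in J^\fg(\T).
\]
Another choice of the $v_\Delta$ changes $\delta(\nu)$ by an element of
$\Img\beta$. The \emph{cusp row} of $s\otimes a_i\in H_1(\partial M;Q)$ is
$\delta(\nu)$ for a representing cycle $\nu$.

\begin{proposition}\label{prop:delta}
The map $\delta$ induces a homomorphism $H_1(\partial M;Q)\to H_3(\J^\fg)$, and
$\gamma\circ\delta$ is induced by $Q\subset P$.
\end{proposition}

\begin{proof}
For $F\subset\partial\Delta$ put
\[
f_F=\pi_F(v_\Delta|_F)+\sum_{E\subset\partial F}g_E(\nu_{\Delta,E}).
\]
This is integral by (F1), Lemma~\ref{lem:alpha}(a) and Lemma~\ref{lem:edge}(c).
By~\eqref{eq:v} and Lemma~\ref{lem:alpha}(b),
\[
f_F+f_{\bar F}=\pi_F\alpha_F(\mu_F)+\sum_{E\subset\partial F}g_E(\mu_F)=0,
\]
so $f\in C_1(L)$. In the sum over $F\subset\partial\Delta$ the terms $g_E$
cancel in pairs. So (S1) shows that~\eqref{eq:gamma} holds for
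$\xi=\delta(\nu)$. In particular $\beta^*\delta(\nu)=\kappa(\partial f)=0$. By
(F1), (F2) and Lemma~\ref{lem:alpha}(a),
\[
\wt f_F=\sum_{(x,y)\subset\partial F}
\big(x\otimes\nu^{xy}_\Delta-y\otimes\nu^{yx}_\Delta\big).
\]
This is the cycle (1). The chains of $C_*(V)$ with all coefficients in $Q$ form
a subcomplex of $C_*(W)$ that computes $H_*(\partial M;Q)$. We have shown that
$\delta$ corresponds to the map induced by the inclusion of this subcomplex.
Both claims follow.
\end{proof}

\begin{proposition}\label{prop:adjoint}
For $\xi\in H_3(\J^\fg)$ and $\nu\in H_1(\partial M;Q)$ we have
$\Omega(\xi,\delta\nu)=\omega(\gamma\xi,\nu)$.
\end{proposition}

\begin{proof}
Choose $f$ as in~\eqref{eq:gamma}. By adjointness and~\eqref{eq:v},
\[
\Omega(\xi,\delta\nu)=\sum_\Delta\sum_{F\subset\partial\Delta}
\langle f_F,v_\Delta|_F\rangle
=\sum_{\{F,\bar F\}}\langle f_F,\alpha_F(\mu_F)\rangle
=\sum_{\{F,\bar F\}}(\wt f_F,\mu_F).
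\]
The last sum is the intersection pairing of the cycle $\wt f$ with the
cycle~(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Gluing data exist by Proposition~\ref{prop:general}. Parts (i), (ii) and (iv)
are Propositions~\ref{prop:outer}, \ref{prop:middle} and~\ref{prop:delta}. For
(iii), put $e=|\Gamma|$ and $\nu=e\,\gamma(\eta)\in H_1(\partial M;Q)$. Then
$\delta(\nu)-e\eta$ lies in the finite group $\Ker\gamma$, so it pairs to zero
with everything. By Proposition~\ref{prop:adjoint},
\[
e\,\Omega(\xi,\eta)=\Omega(\xi,\delta\nu)=e\,\omega(\gamma\xi,\gamma\eta).
\]
Dividing by $e$ proves (iii).\qed

\section{Cusp equations and rank}

\subsection{Proof of Corollary~\ref{cor:K}}

In~\cite{GZ}, the cusp equations are encoded by a map
$\delta'\colon H_1(\partial M;\Z^{n-1})\to H_3(\J^\fg)$. The group $K$ is the
image of a map $\gamma'$ in the opposite direction, and $\gamma'\circ\delta'$ is
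given by the Cartan matrix.

The map $\delta'$ is defined on the decomposition of $\partial M$ obtained by
cutting the corners off the boundary triangles. Its short edges correspond to
the arcs $e^{xy}_\Delta$, and its long edges to the sides of the triangles. A
cycle in it is exactly a family $\nu$ on the short edges together with the
associated family $\mu$ on the long edges, directed as in~(2).

The short edge $e^{xy}_\Delta\otimes e_k$ is sent by $\delta'$ to
$\beta_\Delta(t)$, where $t$ is the point of the edge $xy$ with $t_x=k$. The
long edge of $F$ near $x$, tensored with $e_k$, is sent to the sum of the
$\beta_{\Delta_F}(t)$ over the interior points of $F$ with $t_x=k$. Now
$\alpha_\sigma(x\otimes a_k)$ is the sum of the points of $\sigma$ with $t_x=k$.
Comparing with~\eqref{eq:v}, we see that $\delta'=\delta$ under
$e_k\mapsto a_k$.

Identify the target of $\gamma'$ with $H_1(\partial M;P)$ by $e_k\mapsto\vp_k$.
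By Theorem~\ref{thm:main}(iv), $\gamma$ and $\gamma'$ agree on the image of
$\delta$, which has finite index. Their target is torsion-free, so
$\gamma=\gamma'$. Since $\vp_k$ maps to $k$ in $\Gamma=\Z/n$, the corollary
follows from Theorem~\ref{thm:main}(ii).\qed

\subsection{Proof of Corollaries~\ref{cor:rank} and~\ref{cor:completion}}

The rows of $(A|B)$ lie in $\Img\beta$, and the cusp rows lie in $\Ker\beta^*$.
This gives the orthogonality. The products of cusp rows are given by
Theorem~\ref{thm:main}(iii) and (iv). By~\eqref{eq:les}, $\Ker\beta$ has rank
$rc$. This proves Corollary~\ref{cor:rank}.

Now let $\partial M$ consist of $c$ tori, and let $S\subset H_1(\partial M)$ be
spanned by the slopes. Then $R/\Img\beta=\delta(S\otimes Q)$, and $R$ is
isotropic by Corollary~\ref{cor:rank}. The adjoint maps $\beta$ and $\beta^*$
have equal rank, and $H_3(\J^\fg)$ has rank $2rc$. So $2t=2\rank\beta+2rc$, and
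$\rank R=\rank\beta+rc=t$.

Since $J^\fg(\T)/\Ker\beta^*$ is free, the torsion of $J^\fg(\T)/R$ is that of
$H_3(\J^\fg)/\delta(S\otimes Q)$. By Theorem~\ref{thm:main}, the latter group is
an extension of $K/(S\otimes Q)$ by the finite group $\Ker\gamma$. As $S$ is a
direct summand of $H_1(\partial M)$, the torsion of $K/(S\otimes Q)$ is
\[
\big(K\cap(S\otimes P)\big)\big/(S\otimes Q)
=\Ker\big(S\otimes\Gamma\to H_1(M;\Gamma)\big).
\]
Recall that $\Ker\gamma$ is the cokernel of
$H_2(\partial M;\Gamma)\to H_2(M;\Gamma)$. The exact sequence of the pair
$(N,M)$ reads
\[
H_2(\partial M;\Gamma)\to H_2(M;\Gamma)\to H_2(N;\Gamma)\to S\otimes\Gamma\to
H_1(M;\Gamma).
\]
So the torsion of $J^\fg(\T)/R$ has order $|H_2(N;\Gamma)|=|H^1(N;\Gamma)|$.
Finally, a basis of an isotropic sublattice of rank $t$ in the standard lattice
$\Z^{2t}$ extends to a symplectic basis if and only if the sublattice is a
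direct summand. This proves Corollary~\ref{cor:completion}.\qed

\begin{thebibliography}{99}

\bibitem{BFG} N.~Bergeron, E.~Falbel and A.~Guilloux, \emph{Tetrahedra of flags,
volume and homology of $\mathrm{SL}(3)$}, Geom. Topol. \textbf{18} (2014).

\bibitem{DGG} T.~Dimofte, M.~Gabella and A.~B.~Goncharov,
\emph{$K$-decompositions and 3d gauge theories}, arXiv:1301.0192.

\bibitem{DG} T.~Dimofte and S.~Garoufalidis, \emph{The quantum content of the
gluing equations}, Geom. Topol. \textbf{17} (2013), 1253--1315.

\bibitem{DV} T.~Dimofte and R.~van der Veen, \emph{A spectral perspective on
Neumann--Zagier}, arXiv:1403.5215.

\bibitem{FG} V.~V.~Fock and A.~B.~Goncharov, \emph{Moduli spaces of local
systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103}
(2006), 1--211.

\bibitem{GGZ} S.~Garoufalidis, M.~Goerner and C.~K.~Zickert, \emph{Gluing
equations for $\PGL(n,\C)$-representations of $3$-manifolds}, Algebr. Geom.
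Topol. \textbf{15} (2015).

\bibitem{GZ} S.~Garoufalidis and C.~K.~Zickert, \emph{The symplectic properties
of the $\PGL(n,\C)$-gluing equations}, Quantum Topol. \textbf{7} (2016),
505--551. References are to arXiv:1310.2497, October 2013.

\bibitem{Gi} S.~Gilles, \emph{Fock--Goncharov coordinates for semisimple Lie
groups}, arXiv:2104.04941.

\bibitem{GK} A.~B.~Goncharov and O.~Kislinskyi, \emph{Cluster construction of
the second motivic Chern class}, arXiv:2105.06426.

\bibitem{GS} A.~B.~Goncharov and L.~Shen, \emph{Quantum geometry of moduli
spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem{Gu} A.~Guilloux, \emph{Representations of $3$-manifold groups in
$\PGL(n,\C)$ and their restriction to the boundary}, arXiv:1310.2907.

\bibitem{Le} I.~Le, \emph{An approach to cluster structures on moduli of local
systems for general groups}, arXiv:1606.00961.

\bibitem{LL} I.~Le and S.~Luo, \emph{Generalized minors and tensor invariants},
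arXiv:1901.09855.

\bibitem{Mi} Y.~Mizuno, \emph{Jacobian matrices of $Y$-seed mutations},
arXiv:1805.00044.

\bibitem{Ne} W.~D.~Neumann, \emph{Combinatorics of triangulations and the
Chern--Simons invariant for hyperbolic $3$-manifolds}, Topology '90, de Gruyter,
1992, 243--271.

\bibitem{NZ} W.~D.~Neumann and D.~Zagier, \emph{Volumes of hyperbolic
three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Sh} L.~Shen, \emph{Cluster nature of quantum groups}, arXiv:2209.06258.

\bibitem{Zi} C.~K.~Zickert, \emph{Fock--Goncharov coordinates for rank two Lie
groups}, arXiv:1605.08297.

\end{thebibliography}

\end{document}
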